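\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Gal}{Gal}

\title[Commutativity of $R$-equivalence classes]{Commutativity of the group of $R$-equivalence classes over iterated Laurent series fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

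\begin{document}

\begin{abstract}
Let $k$ be a number field, a local field of characteristic $0$, or the function field of a complex surface, and let $K=k\ls{t_1}\cdots\ls{t_r}$. We prove that $G(K)/R$ is finite and commutative for every connected linear algebraic $K$-group $G$, with no restriction on the type, the isotropy or the reduction of $G$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a field and $G$ a smooth connected affine $F$-group. An element $g\in G(F)$ is \emph{$R$-trivial} if some rational map $\mathbb A^1_F\dashrightarrow G$ sends $0$ to $1$ and $1$ to $g$. These elements form a normal subgroup $RG(F)$, and the quotient $G(F)/R$ is Manin's set of $R$-equivalence classes. The following question goes back to Voskresenski\u{\i} \cite{Vos77}.

\begin{question}\label{question}
Is the group $G(F)/R$ commutative?
\end{question}

Scavia \cite{Sca} found unipotent counterexamples over imperfect fields. In characteristic $0$ the question reduces to reductive groups, and it is open. The known positive answers are of three kinds.

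\begin{itemize}
\item For certain groups there is a formula for $G(F)/R$ over any field. This is so for tori \cite{CTS}, quasi-split groups and $\SL_1(A)$ \cite[\S 18]{Vos98}, adjoint classical groups \cite{Mer}, special unitary groups \cite{CM98} and spin groups of quadratic forms \cite{CM01}.
\item Over local fields, number fields and two-dimensional geometric fields, one shows that $R$-equivalence is trivial on simply connected groups. One then embeds $G(F)/R$ in the first cohomology group of a flasque torus; see \cite{Gil97,CGP,CT08}.
\item If a reductive group over $F\ls t$ has good reduction, its group of classes is that of its special fibre. This is Gille's specialization theorem \cite{Gil04}; see \cite[Theorem 2.4]{Ces} for a version over all henselian discrete valuation rings.
\end{itemize}

We say that a field $k$ of characteristic $0$ has \emph{property} (S) if $H(k)/R=1$ for every semisimple simply connected $k$-group $H$. Local fields have this property \cite[\S 18]{Vos98}. So do totally imaginary number fields, and function fields of surfaces over algebraically closed fields; see \cite[Theorem 4.5]{CGP}, together with \cite{dJHS} for type $E_8$. So does every number field: this is in \cite{Gil97,ChT} apart from anisotropic groups of type $E_6$, for which it follows from the Margulis--Platonov conjecture, proved in the preprint \cite{MP}. We use that preprint for nothing else. Over all these fields, $H(k)/R$ is finite for every reductive group $H$ \cite{Vos98,Gil97,CGP}.

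\begin{thm}\label{mainthm}
Let $k$ be a field of characteristic $0$ with property \textup{(S)}, let $r\geq 0$, and set $K=k\ls{t_1}\cdots\ls{t_r}$. Let $G$ be a connected linear algebraic $K$-group.
\begin{enumerate}
\item The group $G(K)/R$ is commutative.
\item It is finite, provided that $H(k)/R$ is finite for every reductive $k$-group $H$.
\end{enumerate}
\end{thm}

In particular, Question \ref{question} has a positive answer over the higher local fields $\mathbb Q_p\ls{t_1}\cdots\ls{t_r}$ and their finite extensions.

The field $K$ does not inherit property (S). Indeed, Platonov's algebras with $\on{SK}_1\neq1$ are defined over $k\ls{t_1}\ls{t_2}$, with $k$ a local field or a number field \cite{Pla}. Flasque tori therefore do not control $G(K)/R$. Neither does specialization, since the groups in question have bad reduction. We do not settle Question \ref{question} over arbitrary fields of characteristic $0$. Theorem \ref{mainthm} shows that the fields of Platonov's construction, in any number of variables, carry no counterexample.

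\medskip

Here is an outline of the proof. For $G$ simply connected, the commutator map lifts to a morphism $c:G^{\ad}\times G^{\ad}\to G$, and we prove that its values on $K$-points are $R$-trivial. Write $K=F\ls t$. Up to $R$-equivalence, the points of $G^{\ad}(K)$ come from a residual $F$-group $M'$. If $M'$ is connected, we conclude by induction on $r$. The difficulty is that $M'$ may be disconnected, and that its other components act on the identity component by outer automorphisms.

Types $A$, $B$, $C$ and $D_n$ with $n$ even are quickly treated over any field. Three cases remain. In type $D_n$ with $n$ odd, we use a three-term relation between unitary reflections over a quaternion algebra (Section \ref{classical}). In type $E_6$, we construct a rational curve through the commutator (Section \ref{e6}). In type $E_7$, we show that a commutator is a product of elements of $3$-power order, and that there is no $3$-torsion (Sections \ref{classical} and \ref{residual}).

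\section{$R$-equivalence and isogenies}

All fields have characteristic $0$, and reductive groups are connected. Let $\mc F_0$ be the class of fields with property (S), and $\mc F_r$ the class of fields isomorphic to $F\ls t$ with $F\in\mc F_{r-1}$. Each $\mc F_r$ is stable under finite extensions; for $r=0$ this follows by Weil restriction.

We use the following facts about a reductive $F$-group $G$. For the first three, see \cite{CTS} and \cite{Vos98}.

\begin{enumerate}[label=(F\arabic*)]
\item The subgroup $RG(F)$ is Zariski dense, is stable under $F$-automorphisms, and contains the unipotent elements. It equals $G(F)$ if $G$ is rational. Groups of rank at most $2$ are rational, and so are $\on{PGL}_1(A)$, $\SO(A,\sigma)$ and $\on{Sp}(A,\sigma)$.
\item The group $G(F)/R$ does not change when $G$ is replaced by a Levi subgroup of a parabolic $F$-subgroup, or by its quotient by a split central torus.
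\item For a torus $T$, the groups $T(F)/R$ have corestriction maps. If $T$ is split by a Galois extension $E/F$, then $T(F)/R$ is killed by $[E:F]$, and it has no $p$-torsion if the Sylow $p$-subgroups of $\Gal(E/F)$ are cyclic. It follows that $G(F)/R$ has finite exponent.
\item If $G$ is simply connected of type $A_{n-1}$, then $G(F)/R$ is a reduced Whitehead group or a reduced unitary Whitehead group \cite{Vos98,CM98}. It is killed by $n$, and it is trivial for square-free $n$, by theorems of Wang and Yanchevski\u{\i} \cite[\S 17]{KMRT}.
\item The group $\Spin(A,\sigma)(F)/R$ is killed by $2$, because squaring factors through the rational variety $\SO(A,\sigma)$.
\item Let $\tilde M\to M$ be a central isogeny of reductive groups with kernel $\mu$, and $\delta:M(F)\to H^1(F,\mu)$ the connecting map. For every finite extension $E/F$ we have $\on{cor}_{E/F}\delta(RM(E))\subset\delta(RM(F))$. This is Gille's norm principle \cite{Gil97}.
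\end{enumerate}

For a prime $p$, we say that $G$ is \emph{$p$-trivial over $F$} if $G(F)/R$ has no element of order $p$.

\begin{lemma}\label{transfer}
In the situation of \textup{(F6)}, suppose that $\tilde M$ is $p$-trivial over $F$. Suppose also that $p\nmid|\mu|$, or that $M$ is $p$-trivial over an extension $E/F$ of degree prime to $p$. Then $M$ is $p$-trivial over $F$.
\end{lemma}

\begin{proof}
Suppose that the class of $m\in M(F)$ has order $p$. Put $n=|\mu|$ in the first case and $n=[E:F]$ in the second. Then $\delta(m^n)\in\delta(RM(F))$; in the second case this follows from (F6), since $m\in RM(E)$. So the class of $m^n$, which has order $p$, comes from the torsion group $\tilde M(F)/R$. This is a contradiction.
\end{proof}

\begin{lemma}\label{index}
Let $A_1,\dots,A_m$ be central simple $F$-algebras of square-free degrees, and let $M$ be the quotient of $\prod\SL_1(A_i)$ by a central subgroup $\mu$ of prime order $p$. If the $p$-primary parts of the classes $[A_i]$ all generate the same subgroup of $\on{Br}(F)$, then $M(F)/R=1$.
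\end{lemma}

\begin{proof}
We may assume that $\mu\simeq\mu_p$ embeds in $\SL_1(A_1)$. Let $\lambda\in F^\times$ represent an element of $\delta(M(F))$. Its image in $H^1(F,\SL_1(A_1))$ is trivial. Hence a power of $\lambda$ prime to $p$ is a product of norms from splitting fields of $A_1$. Each of these fields has an extension of degree prime to $p$ which splits all the $A_i$. So a power of $\lambda$ prime to $p$ is a product of norms from fields $E$ over which $M$ is split. For such $E$, a split maximal torus shows that $\delta(RM(E))=H^1(E,\mu)$. By (F6) we get $\delta(M(F))=\delta(RM(F))$, and we conclude by (F4).
\end{proof}

Let $G$ be semisimple and simply connected. For points $g,g'$ of $G^{\ad}$ with lifts $\tilde g,\tilde g'$ in $G$, put $c(g,g')=\tilde g\tilde g'\tilde g^{-1}\tilde g'^{-1}$. This defines a morphism $c:G^{\ad}\times G^{\ad}\to G$. Consider the condition
\begin{equation}\tag{C}
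c(g,g')\in RG(F)\quad\text{for all } g,g'\in G^{\ad}(F).
\end{equation}
It is compatible with products and Weil restrictions. We have $c(g_1g_2,g')={}^{g_1}c(g_2,g')\,c(g_1,g')$. So for fixed $g'$, the elements $g$ with $c(g,g')\in RG(F)$ form a subgroup containing $RG^{\ad}(F)$. The same holds in the other variable.

\section{The classical groups}\label{classical}

\begin{prop}\label{easy}
Let $G$ be simply connected and absolutely almost simple over a field $F$. Condition \textup{(C)} holds if $G$ has type $A$, $B$, $C$, or non-trialitarian type $D_n$ with $n$ even. It also holds if $G$ has type $E_7$ and is $3$-trivial over $F$.
\end{prop}

\begin{proof}
In inner type $A$ and in type $B$ the group $G^{\ad}$ is rational. In type $C$ the group $G$ is rational.

Let $G=\on{SU}(B,\tau)$, and let $\Sigma\subset B^\times$ be the subgroup generated by the symmetric units. The unitary spinor norm is a homomorphism $\on U(B,\tau)(F)\to B^\times/\Sigma$, which sends a unitary element $b\tau(b)^{-1}$ to $b\Sigma$. Its kernel on $G(F)$ is $RG(F)$, by the main theorem of \cite{CM98}. Two points of $G^{\ad}(F)$ lift to similitudes $g,g'\in B^\times$, with multipliers $\lambda,\lambda'$. We have
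\begin{equation}\label{squares}
\frac{g^2}{\lambda}\cdot\frac{g'^2}{\lambda'}\cdot\Big(\frac{(gg')^2}{\lambda\lambda'}\Big)^{-1}=g\,[g,g']\,g^{-1}.
\end{equation}
Since $g^2/\lambda=g\tau(g)^{-1}$, the left side has spinor norm $gg'(gg')^{-1}=1$. This proves (C).

In the other cases, let $n$ be the rank, and let $\on{sq}:G^{\ad}\to G$ be the morphism $g\mapsto\tilde g^2$. We have $c(g,g')=\on{sq}(g)\on{sq}(g^{-1}g')\on{sq}(g')^{-1}$. So it suffices to show that $\on{sq}(g)$ is $R$-trivial. By (F1) we may assume that $g\in T^{\ad}(F)$, where $T^{\ad}$ is the image of a maximal torus $T\subset G$.

The number of sets $\{\pm\beta_1,\dots,\pm\beta_n\}$ of mutually orthogonal roots is odd. It is $1\cdot3\cdots(n-1)$ for $D_n$, and $135$ for $E_7$. So one of these sets is Galois-stable over an extension $E/F$ of odd degree. Every coweight $y$ satisfies $2y=\sum\langle\beta_i,y\rangle\beta_i^\vee$. Hence $\on{sq}:T^{\ad}_E\to T_E$ factors through the torus with cocharacter lattice $\bigoplus\Z\beta_i^\vee$. That torus is a product of Weil restrictions of one-dimensional tori, so it is rational. Thus $\on{sq}(g)$ has odd order in $T(F)/R$. In type $D_n$ we conclude by (F5). In type $E_7$ the Weyl group has order $2^{10}\cdot3^4\cdot5\cdot7$, so the order of $\on{sq}(g)$ is a power of $3$ by (F3).
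\end{proof}

The rest of this section is devoted to the following statement.

\begin{prop}\label{oddD}
Condition \textup{(C)} holds in type $D_n$, with $n$ odd, over every field of $\mc F_r$.
\end{prop}

An algebra with orthogonal involution of degree $2n$, with $n$ odd, has index at most $2$. So the group is $\Spin(V)$, where $(V,h)$ is either a quadratic space of even dimension or a skew-hermitian space over a quaternion division algebra $Q$. We first study such spaces over any field $F$, with no parity condition on $n$. Put
\[\Phi(V)=\SO(V)(F)\,/\,\text{image of }R\Spin(V)(F).\]
The element $-1\in\Spin(V)(F)$ lies in a one-dimensional torus, so it is $R$-trivial. Hence the spinor norm gives an exact sequence
\begin{equation}\label{sn}
1\to\Spin(V)(F)/R\to\Phi(V)\xrightarrow{\ \sn\ }F^\times/F^{\times2}.
\end{equation}
A nondegenerate subspace $W\subset V$ gives a map $\Phi(W)\to\Phi(V)$.

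Let $g$ be a similitude of $V$, proper or not. The maps $u\mapsto u^2$ and $u\mapsto[g,u]$ lift to morphisms $\SO(V)\to\Spin(V)$. As $\SO(V)$ is rational, $\Phi(V)$ is commutative of exponent dividing $2$, and similitudes act trivially on it. So the class of $[g,g']$ in $\Phi(V)$ is bimultiplicative in $g,g'$, and it is trivial if $g\in F^\times\SO(V)(F)$. Condition (C) says that it is trivial for proper $g,g'$. Let $s(g)\in\Phi(V)$ be the class of $g^2/\lambda$, where $\lambda$ is the multiplier of $g$. By \eqref{squares},
\begin{equation}\label{polar}
[g,g']=s(g)\,s(g')\,s(gg')\quad\text{in }\Phi(V).
\end{equation}
Put $\epsilon(g)=0$ if $g$ is proper, and $\epsilon(g)=1$ otherwise.

\begin{lemma}\label{split}
If $\SO(V)$ has rank $n$, then $\sn(s(g))=\lambda^{n+\epsilon(g)}$. If $V$ is an anisotropic quadratic space, then \textup{(C)} holds.
\end{lemma}

\begin{proof}
The field $F$ is algebraically closed in the function field of the conic of $Q$. So for the first statement we may assume that $V$ is a quadratic space.

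There is a similitude $g_0$ with multiplier $\lambda$ and $g_0^2=\lambda$. If $\lambda$ is a square, take a scalar. Otherwise $V$ is an orthogonal sum of planes admitting the multiplier $\lambda$. To see this, reduce to anisotropic $V$, split off the plane spanned by $v$ and $gv$, and use Witt cancellation. Take for $g_0$ a sum of improper similitudes of these planes; then $\epsilon(g_0)\equiv n\bmod 2$.

Write $r_v$ for the reflection in $v$, and write $g$ as the product of $g_0$ and $m$ reflections. For a similitude $f$ of multiplier $\lambda$ we have $s(fr_v)=s(f)\,r_{f^{-1}v}r_v$. So $s(g)$ is a product of $m$ pairs of reflections, each pair having spinor norm $\lambda$. If $\lambda$ is not a square, then $m\equiv n+\epsilon(g)\bmod 2$. This proves the formula.

Let $V$ be anisotropic. Two pairs of reflections with the same spinor norm have the same class in $\Phi(V)$. Indeed, they come from a subspace of dimension at most $4$, whose spin group is rational. So the class $\phi(\lambda)$ of $r_vr_{gv}$ depends only on $\lambda$, and $s(g)=\phi(\lambda)^n$ for proper $g$. The identity $r_vr_{g'v}\cdot r_{g'v}r_{gg'v}=r_vr_{gg'v}$ shows that $\phi$ is multiplicative. Now apply \eqref{polar}.
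\end{proof}

Now let $(V,h)$ be an anisotropic skew-hermitian space over $Q$. For $v\neq0$, the pure quaternion $q_v=h(v,v)$ generates a quadratic field. For $x\in F(q_v)^\times$, let $\rho_v(x)$ be the isometry which sends $v$ to $vx\bar x^{-1}$ and fixes $v^\perp$. It is proper, and its spinor norm is $\Nrd(x)$. By the Cartan--Dieudonn\'e argument, these unitary reflections generate the group of isometries. In particular every isometry is proper.

\begin{lemma}\label{relations}
Let $V$ be anisotropic over $Q$.
\begin{enumerate}
\item Two elements $\rho_v(x)$, $\rho_w(y)$ with the same spinor norm are equal in $\Phi(V)$.
\item Let $v_1,v_2,v_3$ be nonzero vectors. Let $p_1,p_2,p_3$ be nonzero pure quaternions such that $p_i$ anticommutes with $q_{v_j}$ for $j\neq i$. Then
\[\rho_{v_1}(p_2p_3)\,\rho_{v_2}(p_3p_1)\,\rho_{v_3}(p_1p_2)=1\quad\text{in }\Phi(V).\]
\item If $\lambda$ is the multiplier of an improper similitude, there are $v\neq0$ and a pure quaternion $j$ which anticommutes with $q_v$ and satisfies $j^2=\lambda$.
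\end{enumerate}
\end{lemma}

\begin{proof}
(1) The spin group of $vQ+wQ$ has rank at most $2$, so it is rational. Apply \eqref{sn}.

(2) Write $q_i=q_{v_i}$. The product has trivial spinor norm. If two of the $q_i$ are proportional, say $q_1$ and $q_2$, then all the $p_i$ anticommute with $q_1$. By (1) we may then replace $v_2$ and $v_3$ by $v_1$, and the claim follows.

Otherwise $p_i$ is proportional to $q_jq_l-q_lq_j$, where $\{i,j,l\}=\{1,2,3\}$. Let $U$ be the open subset of the affine space $V^3$ where the $q_i$ and these three brackets are invertible. The product defines a morphism $U\to\SO(V)$, whose spinor norm at the generic point is trivial. Since $U$ is normal, this morphism lifts to the double cover $\Spin(V)$. So the class of the product in $\Phi(V)$ is the same at all points of $U(F)$. There is such a point with $v_1,v_2,v_3$ in one line $vQ$. There the class is trivial, because $\Spin(vQ)$ is a one-dimensional torus.

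(3) Let $g$ be the similitude. It is semisimple, because $V$ is anisotropic. Over $\bar F$, the element $g/\sqrt\lambda$ is an isometry of determinant $-1$ of a quadratic space of even dimension. So the eigenvalues $\pm\sqrt\lambda$ of $g$ have odd multiplicities. It follows that $\lambda$ is not a square in $F$, and that $W=\ker(g^2-\lambda)$ has odd dimension over $Q$. As $W$ is a module over $Q\otimes F(\sqrt\lambda)$, this algebra is split, and $W$ contains a $g$-stable line $vQ$. Write $gv=vj$. Then $j^2=\lambda$, so $j$ is pure. The equality $\bar jq_vj=\lambda q_v$ gives $jq_v=-q_vj$.
\end{proof}

Fix a vector $v_0\neq 0$ and a quaternion $p_0\neq0$ which anticommutes with $q_{v_0}$. Let $p\neq0$ anticommute with some $q_v$. Choose $e\neq0$ which anticommutes with both $q_v$ and $q_{v_0}$, and put $\psi(v,p)=\rho_v(pe)\rho_{v_0}(ep_0)\in\Phi(V)$. Parts (1) and (2) of the lemma give
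\begin{equation}\label{potential}
\psi(v,p)\,\psi(v',p')=\rho_v(pd)\,\rho_{v'}(dp')
\end{equation}
for every $d\neq0$ which anticommutes with $q_v$ and $q_{v'}$. If $p^2=p'^2$, the right side is trivial by part (1). So $\psi(v,p)$ depends only on $p^2$, and we denote it by $\psi(p^2)$.

\begin{proof}[Proof of Proposition \ref{oddD}]
Let $K=k\ls{t_1}\cdots\ls{t_r}$ with $k\in\mc F_0$. Let $\Gamma=\Z^r$ be the value group of its natural henselian valuation.

Suppose first that $V$ is the sum of a hyperbolic plane and a space $V'$; put $Q=K$ in the quadratic case. The corresponding Levi subgroup of $\Spin(V)$ consists of the pairs $(a,u)$ with $\Nrd(a)\sn(u)=1$. Here $a\in\GL_1(Q)$, and $u$ lies in the special Clifford group of $V'$, which is rational. Spinor norms are reduced norms of $Q$, over every extension of $K$. So this Levi subgroup is a generically trivial $\SL_1(Q)$-torsor over a rational variety, and $\Spin(V)(K)/R=1$.

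By Lemma \ref{split}, we are left with an anisotropic space $V$ of odd dimension $n$ over a quaternion division algebra $Q$. The valuation extends to $Q$. Its residue algebra $\bar Q$ is a quaternion algebra over $k$, or $k$ itself, or a quadratic extension of $k$.

\smallskip
\emph{Case 1: $\bar Q$ is a quaternion algebra.} Then $Q=\bar Q\otimes_kK$. By Springer's theorem for hermitian forms \cite{Larm}, $h$ is an orthogonal sum of forms $t^\alpha h_\alpha$, with $\alpha\in\{0,1\}^r$. Here the spaces $(V_\alpha,h_\alpha)$ are anisotropic over $\bar Q$, and unique up to isometry. A multiplier permutes them by a translation of $\Gamma/2\Gamma$. As $n$ is odd, this translation is trivial. So, up to a square, every multiplier lies in $k^\times$ and is a multiplier of each $h_\alpha$.

Let $g_1,g_2$ be proper similitudes, and $g_3=g_1g_2$. After multiplying $g_1$ and $g_2$ by scalars and isometries, we may assume that each $g_i$ is a sum of similitudes $g_{i,\alpha}$ of the $V_\alpha$, defined over $k$, with multiplier $\lambda_i$. For each $i$, the number $m_i$ of indices $\alpha$ with $g_{i,\alpha}$ improper is even.

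By \eqref{polar} and Lemma \ref{split}, the commutator $[g_{1,\alpha},g_{2,\alpha}]$ has spinor norm $\prod_i\lambda_i^{\epsilon(g_{i,\alpha})}$. By property (S), the spinor norm is injective on $\Phi(V_\alpha)$. If the three $g_{i,\alpha}$ are proper, the commutator is therefore trivial in $\Phi(V_\alpha)$. Otherwise exactly two of them are improper, say those with $i=a$ and $i=b$. Apply Lemma \ref{relations}(3) to $V_\alpha$. We obtain pairs $(v,j)$ and $(v',j')$ with $j^2=\lambda_a$ and $j'^2=\lambda_b$. Let $d\in\bar Q^\times$ anticommute with $q_v$ and $q_{v'}$. Then $\rho_v(jd)\rho_{v'}(dj')$ has spinor norm $\lambda_a\lambda_b$, so it equals the commutator in $\Phi(V_\alpha)$. By \eqref{potential}, its image in $\Phi(V)$ is $\psi(\lambda_a)\psi(\lambda_b)$. Taking the product over $\alpha$, we find
\[[g_1,g_2]=\prod_{i:\,m_i>0}\psi(\lambda_i)^{m_i}=1\quad\text{in }\Phi(V).\]

In the two other cases, let $\gamma:Q^\times\to\Gamma_Q/\Gamma$ be induced by the valuation. If $\gamma(q_v)\neq0$, then $K(q_v)/K$ is ramified. In that case $\rho_v(x)$ is trivial in $\Phi(V)$ when $\gamma(x)=0$, and equals $e_v:=\rho_v(q_v)$ otherwise. Moreover, if $q_v/q_w$ is a scalar times a $1$-unit, then $e_v=e_w$ by Lemma \ref{relations}(1).

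\smallskip
\emph{Case 2: $\bar Q=k$.} Here $\Gamma_Q/\Gamma\simeq(\Z/2)^2$. The map $\gamma$ is nonzero on pure quaternions, and it takes distinct values on anticommuting ones. The element $e_v$ depends only on $\gamma(q_v)$. So $\Phi(V)$ has at most three generators $e_v$, and their spinor norms have distinct nonzero values in $\Gamma/2\Gamma$. If all three occur, their product is $1$ by Lemma \ref{relations}(2), since then $\gamma(p_i)=\gamma(q_{v_i})$. Hence $\sn$ is injective, and $\Spin(V)(K)/R=1$.

\smallskip
\emph{Case 3: $\bar Q$ is a quadratic field.} Here $\Gamma_Q/\Gamma\simeq\Z/2$.

Suppose first that $\gamma(q_{v_1})=0$ for some $v_1$. Let $\Phi_1\subset\Phi(V)$ be the image of $\rho_{v_1}$. All the unramified fields $K(q_v)$ are isomorphic. So $\Phi(V)$ is generated by $\Phi_1$ and the $e_v$ with $\gamma(q_v)\neq0$. We claim that the product of two such elements $e_{v_2},e_{v_3}$ lies in $\Phi_1$. Choose $p_1,p_2,p_3$ as in Lemma \ref{relations}(2). Since $\bar Q$ is commutative, $\gamma(p_2)$ and $\gamma(p_3)$ are nonzero. If $\gamma(p_1)=0$, the lemma gives the claim. Otherwise $p_1q_{v_2}$ and $p_1q_{v_3}$ are scalar multiples of pure units. The residues of pure units are proportional over $k$, so $e_{v_2}=e_{v_3}$. This proves the claim. Now $\sn$ is injective on $\Phi_1$, and on the cosets $e_v\Phi_1$ it has nonzero value in $\Gamma/2\Gamma$. So again $\Spin(V)(K)/R=1$.

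Suppose finally that $\gamma(q_v)\neq0$ for all $v\neq0$. Let $i\in Q$ be a pure unit. Over $K(i)$, the form $h$ is Morita equivalent to a quadratic form, whose isotropic vectors are the $v$ with $q_v\in Ki$. By the Skolem--Noether theorem, our assumption means that this quadratic form is anisotropic. So the assumption persists over extensions of odd degree, by Springer's theorem.

Let $g$ be a proper similitude, with multiplier $\lambda$. It lies in a maximal torus of the group of proper similitudes. Geometrically, this torus splits the quadratic space into $n$ planes. As $n$ is odd, one of them corresponds to a $Q$-line defined over an extension $K'/K$ of odd degree. So $\lambda$ is a norm from a ramified field $K'(q_v)$. Hence either $\lambda$ is a square in $K'$, and so in $K$, or its value is the nonzero element of $2\Gamma_Q/2\Gamma$. The group of proper multipliers modulo squares thus has order at most $2$. As $[g,g']$ is alternating and depends only on the square classes of the multipliers, it is trivial.
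\end{proof}

\section{A commutator in type $E_6$}\label{e6}

In this section $F$ is any field. The split simply connected group of type $E_6$ is the group of the cubic form $\det X+\det Y+\det Z-\on{tr}(XYZ)$ on triples of $3\times3$ matrices. The group $\SL_3^3\rtimes\Z/3$ maps to it. Here $\Z/3$ acts by cyclic permutations, and $(a_1,a_2,a_3)$ sends $(X,Y,Z)$ to $(a_1Xa_2^{-1},a_2Ya_3^{-1},a_3Za_1^{-1})$. Let $C\subset\mu_3^3$ be the kernel of the product map. We obtain subgroups
\[M_0=\SL_3^3/\mu_3,\qquad M_0'=(\SL_3^3/C)\rtimes\Z/3\]
of the simply connected group and of the adjoint group, respectively. The group $M_0'$ is the centralizer of $\mu_3^3/C\simeq\mu_3$. The morphism $c$ maps $M_0'\times M_0'$ to $M_0$.

\begin{prop}\label{curve}
Let $(M,M')$ be the twist of $(M_0,M_0')$ by a cocycle with values in $M_0'$. Let $\theta\in M'(F)$ lie outside the identity component $M'^{\circ}$, and let $m\in M'^{\circ}(F)$. Then $c(\theta,m)\in RM(F)$.
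\end{prop}

\begin{proof}
Twisting the product of three matrix algebras gives an Azumaya algebra $A$ of degree $3$ over a cyclic cubic \'etale $F$-algebra $E$. Write $N=N_{E/F}$. We have $M=\hat M/\G_m$, where
\[\hat M=\{a\in R_{E/F}\GL_1(A):\Nrd(a)\in\G_m\}.\]
The group $M'^{\circ}$ consists of the pairs $(a,s)$ with $N(\Nrd a)=s^3$, modulo the pairs $(z,Nz)$ with $z\in R_{E/F}\G_m$. By Hilbert's Theorem 90, $m$ is represented by a pair $(a,s)\in A^\times\times F^\times$.

The element $\theta$ acts on $A$ and induces a generator $\iota$ of the Galois group of $E$. Consider a point of $M_0'$ outside the identity component, and a lift of it in $\SL_3^3\rtimes\Z/3$. The cube of the lift does not depend on the choice of the lift, and its formation commutes with conjugation. After twisting, we obtain $b_0\in A^\times$ with
\[\Nrd(b_0)=1,\qquad\theta^3=\on{Int}(b_0),\qquad\theta(b_0)=b_0.\]
For $x\in A^\times$, put $b(x)=x\,\theta(x)\,\theta^2(x)\,b_0$. This element is fixed by $\on{Int}(x)\circ\theta$, so its reduced characteristic polynomial has coefficients in $F$. Also $\Nrd b(x)=N(\Nrd x)$. By (F4), we may multiply $\theta$ and $m$ by elements of $\SL_1(A)$. These are Zariski dense in $R_{E/F}\SL_1(A)$. So we may assume that $b(1)$ and $b(a)$ have separable reduced characteristic polynomials.

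\smallskip
\emph{Step 1: the commutator.} Choose $w\in E^\times$ with $\Nrd(a)=s\,\iota(w)/w$. Choose $z\in(E\otimes\bar F)^\times$ with $z^3=\Nrd(a)$ and $Nz=s$. Then $a/z$ is a lift of $m$ of reduced norm $1$, and $c(\theta,m)$ is the class of $\theta(a)a^{-1}z/\iota(z)$. The element $\kappa=\iota(w)\iota(z)/z$ is a scalar, because
\[\frac{\iota(\kappa)}{\kappa}=\frac{\iota(\Nrd a)}{s}\cdot\frac{Nz}{\iota(z)^3}=1.\]
So $c(\theta,m)$ is the image of $\theta(a)a^{-1}\iota(w)\in\hat M(F)$. The reduced norm of this element is $N(w)$.

Put $\mc R=\Nrd(R\hat M(F))\subset F^\times$. This group contains $F^{\times3}$. By (F4), it suffices to prove that $N(w)^2\in\mc R$.

\smallskip
\emph{Step 2: the curve.} Let $\mc O$ be the semilocal ring of $F[T]$ at $0$ and $1$. Put
\[x=1+T(a-1)\in(A\otimes\mc O)^\times,\qquad\nu=\Nrd(x),\qquad b=b(x).\]
The reduced characteristic polynomial of $b$ defines a cubic \'etale $\mc O$-algebra $L=\mc O[b]$. The algebra $L\otimes_FE$ is a maximal \'etale subalgebra of $A\otimes\mc O$. Let $\mc O'$ be the discriminant algebra of $L$. Then $L'=L\otimes_{\mc O}\mc O'$ is Galois over $\mc O'$, with group generated by an element $\sigma$ of order $3$. The ring $B=L'\otimes_FE$ is Galois over $\mc O'$, with group $\langle\sigma\rangle\times\langle\iota\rangle$.

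The element $b$ is fixed by $\iota$, the element $\nu$ is fixed by $\sigma$, and $N_\sigma(b)=N_\iota(\nu)$. So $b/\nu$ has norm $1$ for the diagonal subgroup $\langle\sigma\iota\rangle$. By Hilbert's Theorem 90 for semilocal rings, there is $y\in B^\times$ with $\sigma\iota(y)/y=b/\nu$. Put
\[\Theta=\frac{N_\sigma(y)}{\nu^2\,\iota(\nu)}.\]
Applying $\iota$ multiplies both the numerator and the denominator by $N_\iota(\nu)/\nu^3$. Hence $\Theta\in\mc O'^\times$. Let $n:B\to L\otimes E$ be the norm of this quadratic extension, and put
\[f=n(y)\,\big(x^2\theta(x)\big)^{-2}\in(A\otimes\mc O)^\times.\]
Then $\Nrd(f)=N_{\mc O'/\mc O}(\Theta)\in\mc O^\times$. So $f\in\hat M(\mc O)$, and
\begin{equation}\label{ends}
\Nrd f(1)\equiv\Nrd f(0)\pmod{\mc R}.
\end{equation}

\smallskip
\emph{Step 3: the end points.} We specialize at $T=1$ and keep the same notation. We have $N_\sigma(b)=s^3$, so $b=s\,\sigma(u)/u$ with $u\in L'^\times$. Since $\nu=s\,\iota(w)/w$, we get $y=uu'/w$, where $u'$ is fixed by $\sigma\iota$. Also $\nu^2\iota(\nu)=s^3N(w)/w^3$. Therefore
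\[\Theta=\frac{N_\sigma(uu')}{s^3N(w)},\qquad\Nrd f(1)=\frac{\Nrd(n(uu'))}{s^6N(w)^2}.\]
For any $u$ fixed by $\iota$ and any $u'$ fixed by $\sigma\iota$, the element $N_\sigma(uu')$ is fixed by $\iota$. So $(u,u')\mapsto n(uu')$ is a homomorphism from a quasi-trivial $F$-torus to $\hat M$. Its values are $R$-trivial, and hence $\Nrd f(1)\equiv N(w)^{-2}$ modulo $\mc R$.

The same computation at $T=0$, with $1$ in place of $s$ and $w$, gives $\Nrd f(0)\in\mc R$. By \eqref{ends}, $N(w)^2\in\mc R$.
\end{proof}

\section{Residual groups}\label{residual}

In this section $K=F\ls t$, and $K^{\nr}$ is its maximal unramified extension. For Bruhat--Tits theory we refer to \cite{Tit79,KP}. A \emph{facet} of a reductive $K$-group $H$ will mean a Galois-stable facet of the building of $H^{\ad}$ over $K^{\nr}$. If $x$ is the barycentre of a facet, we write $H(K)_x$ for the largest bounded subgroup of $H(K)$ which fixes $x$.

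The next lemma is in the spirit of Platonov's congruence theorem \cite{Pla}. Its proof presents $H$ as a loop group in the sense of Gille and Pianzola \cite{GP}.

\begin{lemma}\label{reduction}
There are a linear $F$-group $H_x$ with reductive identity component, and an embedding $(H_x)_K\subset H$, such that $H(K)_x\subset RH(K)\cdot H_x(F)$.
\end{lemma}

\begin{proof}
Choose a Galois extension $L=F'\ls{t^{1/m}}$ of $K$ which splits $H$ and over which $x$ is hyperspecial \cite[Lemma 2.4]{Lars}. Let $\Pi=\Gal(L/K)$, and let $I\simeq\mu_m$ be the inertia group. The point $x$ defines a reductive model $\mc H$ of $H_L$ over $\mc O_L$, with a semilinear action of $\Pi$. Let $H_0$ be its special fibre, with the induced action.

Consider the isomorphisms $H_0\otimes_{F'}\mc O_L\to\mc H$ which reduce to the identity. They form a torsor under the congruence subgroup of $\mc H^{\ad}(\mc O_L)$. That group is complete for a filtration whose quotients are $\mathbb Q$-vector spaces. So one of these isomorphisms is $\Pi$-equivariant.

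Let $H_x$ be the descent of $H_0^I$ to $F$. We obtain an embedding $(H_x)_K\subset H$, and
\[H(K)_x=\mc H(\mc O_L)^\Pi=J^\Pi\rtimes H_x(F),\]
where $J$ is the congruence subgroup of $\mc H(\mc O_L)$. The group $J$ is uniquely divisible, so $J^\Pi$ is divisible. Since $H(K)/R$ has finite exponent, $J^\Pi\subset RH(K)$.
\end{proof}

Now let $G$ be simply connected and absolutely almost simple over $K$. Let $\Delta$ be the local Dynkin diagram of $G$ over $K^{\nr}$, with its action of $\Gal(\bar F/F)$. The \emph{type} of a facet is the set $S\subset\Delta$ of the types of its vertices. Put $M=G_x$ and $M'=(G^{\ad})_x$. We use the following standard facts.

\begin{enumerate}[label=(B\arabic*)]
\item The group $M$ is connected \cite[Theorem 8.1]{Ste}. It is the reductive quotient of the special fibre of the parahoric group scheme at $x$. Its Dynkin diagram is $\Delta\smallsetminus S$, with the induced Galois action. If Galois acts trivially on $\Delta$, the connected centre of $M$ is split, and $M$ is a Levi subgroup of the group attached to any vertex of the facet.
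\item By construction, $M\to M'^{\circ}$ is a central isogeny, and $c$ induces an $F$-morphism $M'\times M'\to M$. The group $M'/M'^{\circ}$ embeds in $H^1(I,Z(G))$, compatibly with the Galois action. So it embeds in the group of inertial coinvariants of $P^\vee/Q^\vee$, the coweights modulo the coroots.
\item The subgroup of $G(K)$ generated by the unipotent elements is transitive on the maximal facets. So $G^{\ad}(K)$ is the product of $RG^{\ad}(K)$ and the stabilizer of a maximal facet. Since $G(K)$ preserves types, Lemma \ref{reduction} shows that $M(F)/R\to G(K)/R$ is surjective for every facet.
\item Call $G$ \emph{strongly inner} if its Tits class vanishes. It is then a twist of the quasi-split form $G^q$ by a cocycle with values in $G^q(K^{\nr})$. So Galois acts on $\Delta$ as it does for $G^q$.
\end{enumerate}

\begin{lemma}\label{vertices}
Suppose that Galois acts trivially on $\Delta$ and that $x$ is a vertex. Then $M(F)/R=1$ in each of the following cases.
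\begin{center}
\begin{tabular}{llll}
$G$ & $M$ & $p$ & representations of $M$\\ \hline
$F_4$, or ${}^2E_6$ non-split over $K^{\nr}$ & $A_2A_2$ & $3$ & $3\otimes S^23$\\
$E_7$ & $A_5A_2$ & $3$ & $\Lambda^26\otimes3$\\
${}^1E_6$ & $A_5A_1$ & $2$ & $\Lambda^36\otimes2$\\
${}^1E_6$, strongly inner & $A_2A_2A_2$ & $3$ & $3\otimes3^*$, for any two factors\\
${}^1D_4$, strongly inner & $A_1A_1A_1A_1$ & $2$ & $2\otimes2$, for any two factors
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
In each case $M$ is the quotient of a product $\prod\SL_1(A_i)$ by a central subgroup of order $p$. In the last column, a number denotes a standard representation of that dimension. In the first three rows, the listed representation occurs with multiplicity one in $\on{Lie}(G)$. In the last two rows, the listed representations or their duals occur with multiplicity one in minuscule representations of $G$, and these are defined over $K$. So their Tits algebras \cite{Tit71} split over $K$, and hence over $F$. The resulting relations show that the $p$-primary parts of the $[A_i]$ generate the same subgroup. Apply Lemma \ref{index}.
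\end{proof}

A strongly inner group of type ${}^1D_4$ over a field $F$ is $\Spin(\pi)$, where $\pi$ is the norm form of an octonion algebra. We have
\begin{equation}\label{pfister}
\Spin(\pi)(F)/R=1,\qquad\on{PGO}^+(\pi)(F)/R=1.
\end{equation}
This is clear if $\pi$ is hyperbolic. Otherwise every spinor norm is a multiplier, so the map $\phi$ in the proof of Lemma \ref{split} is inverse to $\sn$. Moreover, the proper similitudes are generated by $\SO(\pi)(F)$ and the left multiplications by nonzero octonions.

\begin{prop}\label{auxiliary}
Let $K\in\mc F_r$, and let $G$ be a simply connected $K$-group.
\begin{enumerate}
\item If $G$ is strongly inner of type ${}^1D_4$ or ${}^3D_4$, then $G(K)/R=1$.
\item If $G$ has type $F_4$ or $E_7$, or is strongly inner of type $E_6$, then $G$ is $3$-trivial over $K$.
\end{enumerate}
\end{prop}

\begin{proof}
We argue by induction on $r$. The case $r=0$ is property (S). Let $K=F\ls t$, and choose a facet whose type $S$ is a single Galois orbit. By (B3), it suffices to prove the corresponding statement for $M$ over $F$. Let $F'/F$ be the extension which trivializes the action on $\Delta$. Let $\tilde M$ be the product of the connected centre of $M$ and the simply connected cover of its derived group.

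(1) By \eqref{pfister} we may assume that $G$ is trialitarian. If the associated cubic extension of $K$ is ramified, then $M$ has rank $2$ and is rational. Otherwise $[F':F]=3$. By (B4), Galois fixes one end of $\Delta$ and permutes the other three. There are three possibilities for $S$.

If $S$ is the fixed end, then $M_K=G$, and we apply the induction hypothesis to $M$.

If $S$ is the central node, then $M=\tilde M/\mu_2$ has type $A_1^4$. We have $\tilde M(F)/R=1$, and $M(F')/R=1$ by Lemma \ref{vertices}. Lemma \ref{transfer}, applied to every prime, gives $M(F)/R=1$.

If $S$ consists of the three other ends, then $M=(\SL_1(A)\times T)/\mu_3$, with $\deg A=3$ and $T=R^1_{F'/F}\G_m$. Over $F'\ls t$, the group $M$ becomes a proper Levi subgroup of $G=\Spin(\pi)$. So $\pi$ is hyperbolic, and $F'$ splits $A$. Hence $T$ also embeds in $\SL_1(A)$, and $M$ contains the torus $T'=(T\times T)/\mu_3$. A class in $\delta(M(F))\subset H^1(F,\mu_3)$ dies in $H^1(F,T)$. So it dies in $H^1(F,T\times T)$, and it lies in $\delta(T'(F))$. Thus $M(F)$ is generated by $T'(F)$ and the image of $\tilde M(F)$. Both are $R$-trivial, by (F3) and (F4).

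(2) By (B4) and the shape of $\Delta$, we have $[F':F]\leq2$. We first check that $\tilde M$ is $3$-trivial. Its central torus is split by $F'$. Its classical factors have type $A_n$ with $n\leq7$, or type $B$, $C$, or non-trialitarian $D$. These are $3$-trivial by (F1), (F4) and (F5). Its exceptional factors have type $F_4$, $E_7$ or $E_6$, and the induction hypothesis applies to them once we know that a factor of type $E_6$ is strongly inner. This is clear if $M_K=G$. Otherwise $G$ has type $E_7$. Then, over $F'\ls t$, the $27$-dimensional representations of that factor occur in $\on{Lie}(G)$ as weight spaces of the central torus of $M$. So its Tits class, which is killed by $3$, vanishes over $F'$ and hence over $F$.

By Lemma \ref{transfer}, it remains to show that $M$ is $3$-trivial over $F'$. By (B1) and (F2), we may therefore assume that $F'=F$ and that $x$ is a vertex. The previous paragraph applies to this new group $M$, which is semisimple. If $\tilde M\to M$ has degree prime to $3$, we conclude by Lemma \ref{transfer}. Otherwise, by inspection of the diagrams, $M$ has type $A_2A_2$, $A_5A_2$ or $A_2A_2A_2$, and Lemma \ref{vertices} applies.
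\end{proof}

\section{Proof of Theorem \ref{mainthm}}

\begin{prop}\label{final}
Condition \textup{(C)} holds for every semisimple simply connected group $G$ over a field $K\in\mc F_r$.
\end{prop}

\begin{proof}
We argue by induction on $r$. The case $r=0$ is property (S). Let $K=F\ls t$. We may assume that $G$ is absolutely almost simple. Propositions \ref{easy}, \ref{oddD} and \ref{auxiliary}(2) settle the non-trialitarian classical types and type $E_7$.

In the other types, let $g,g'\in G^{\ad}(K)$. By (B3), we may assume that they stabilize the same maximal facet. Choose a face of it whose type $S$ is a single orbit under the group generated by $g$, $g'$ and the Galois action. Then $g$ and $g'$ fix the barycentre $x$ of this face. By Lemma \ref{reduction}, we may assume that $g,g'\in M'(F)$. It suffices to show that $c(g,g')\in RM(F)$.

If $g,g'\in M'^{\circ}(F)$, this follows from the induction hypothesis, applied to the simply connected cover of the derived group of $M$. In types $G_2$, $F_4$, $E_8$, ${}^2E_6$, ${}^3D_4$ and ${}^6D_4$, the Galois module $P^\vee/Q^\vee$ is either zero, or simple with nontrivial action. So its inertial coinvariants have no nonzero fixed point, and $M'(F)=M'^{\circ}(F)$ by (B2).

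There remains the case where $G$ has type ${}^1E_6$ and $M'(F)\neq M'^{\circ}(F)$. Here both Galois and $G^{\ad}(K)$ act on $\Delta$ through its rotation group $P^\vee/Q^\vee\simeq\Z/3$. Since $M'$ is disconnected, $S$ is stable under the rotations, so it is one of their three orbits. Let $F'/F$ be the extension, of degree $1$ or $3$, which trivializes the Galois action on $\Delta$.

\smallskip
\emph{(a) $S$ consists of the three ends.} Then $M=(H\times T)/Z(H)$, where $H$ is simply connected of type ${}^1D_4$ or ${}^3D_4$, and $T$ is a two-dimensional torus split by $F'$. Over $F'\ls t$, the three $8$-dimensional representations of $H$ occur in $\on{Lie}(G)$ as weight spaces of $T$. So the Tits class of $H$, which is killed by $2$, vanishes. By Proposition \ref{auxiliary}(1), we have $(H\times T)(F)/R=1$. Over $F'$ we have $M/T=\on{PGO}^+(\pi)$, so $M(F')/R=1$ by \eqref{pfister} and (F2). Lemma \ref{transfer} gives $M(F)/R=1$.

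\smallskip
\emph{(b) $S$ consists of the three neighbours of the central node.} Then $M$ has type $A_1^4$, with a two-dimensional centre, so $\tilde M(F)/R=1$. Over $F'$ it is a Levi subgroup of the group of type $A_5A_1$ in Lemma \ref{vertices}. Hence $M(F')/R=1$. The variety of Borel subgroups of $M$ is a product of Weil restrictions of conics, so it has a zero-cycle of degree $16$. Thus $M$ becomes quasi-split over an extension $F_1/F$ of degree prime to $3$. A maximal torus of a Borel $F_1$-subgroup is split by the cyclic extension $F'F_1/F_1$. So $M(F_1)/R=1$, by (F2) and (F3). Lemma \ref{transfer} gives $M(F)/R=1$.

\smallskip
\emph{(c) $S$ is the central node.} We use the notation of the proof of Lemma \ref{reduction}. Since $G$ is an inner form, $\Pi$ acts on the special fibre through a cocycle with values in the split adjoint group. The restriction of this cocycle to $I=\mu_m$ is a homomorphism whose centralizer has type $A_2^3$. After enlarging $L$ and conjugating, we may assume that it maps onto the subgroup $\mu_3$ of Section \ref{e6}. It is then defined over $F$, and the cocycle relation shows that the whole cocycle takes values in its centralizer $M_0'$. So $(M,M')$ is as in Proposition \ref{curve}.

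The group $M'(F)$ is generated by $M'^{\circ}(F)$ and one element $\theta$. We have $c(\theta,\theta)=1$. For $m,m'\in M'^{\circ}(F)$, the element $c(m,m')$ is $R$-trivial by induction, and $c(\theta,m)$ is $R$-trivial by Proposition \ref{curve}. Hence $c(g,g')\in RM(F)$.
\end{proof}

We now prove Theorem \ref{mainthm}. By the Levi decomposition and (F1), we may assume that $G$ is reductive.

Let $G^{\rm sc}$ be the simply connected cover of the derived group of $G$. The commutator of two points of $G(K)$ is the image of $c(\bar g,\bar g')\in G^{\rm sc}(K)$, where $\bar g,\bar g'$ are their images in $G^{\ad}(K)$. It is $R$-trivial by Proposition \ref{final}. This proves (1).

For (2), we argue by induction on $r$ and write $K=F\ls{t_r}$. By (F2), we may assume that $G$ is anisotropic. Then $G(K)$ is bounded and $G$ has a unique facet, so $G(K)=G(K)_x$. By Lemma \ref{reduction}, the image of $G_x^{\circ}(F)/R$ has finite index in $G(K)/R$. This image is finite by induction. \qed

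\end{document}
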